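# Loop Quantum Cosmology: The bounce with backreacting perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bounce of loop quantum cosmology has been proved for all states of a solvable homogeneous model, while cosmological perturbations are usually added as test fields. We remove the test field approximation for a flat toroidal universe with a massless scalar field. All scalar and tensor modes are Fock quantized, without an ultraviolet cutoff, and coupled to the discrete quantum geometry through the hybrid Hamiltonian constraint. We prove that every contracting Fock state extends to an exact solution of the constraint, and that a unitary S-matrix maps it to an expanding state. Solutions that stay trapped at small volume form a finite dimensional space. For the standard Barbero-Immirzi parameter there are none once the scalar field momentum is large. The total energy density, perturbations included, obeys a bound with the same constant $\rho_{\max}$ as in the homogeneous theory.

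## 1. Introduction

The purpose of this paper is to extend the quantum bounce of loop quantum cosmology (LQC) to a system with infinitely many degrees of freedom, all of which act back on the geometry.

The homogeneous theory is well understood, and is reviewed by Agullo and Singh [1]. For the flat model with a massless scalar field, the bounce was found numerically [2]. It was then proved for all states, together with the density bound $\rho_{\max}\approx0.41\rho_{\rm Pl}$ [3]. Kamiński and Pawłowski recast it as a scattering of Wheeler-DeWitt waves [4], and this picture was extended to homogeneous radiation [5].

Much less is known in the presence of perturbations. The dressed metric approach treats them as test fields [6]. The hybrid approach, which originated with Gowdy models [7], provides a constraint for the coupled system, but treats it with a Born-Oppenheimer ansatz [8]. The most recent review still assumes negligible backreaction [9], and recent work lists the size of backreaction as unresolved [10]. Backreaction has been explored in effective simulations [11] and in formal adiabatic expansions [12], and unitarity near a turning point has been examined with approximate methods [13]. To our knowledge, the bounce has not been proved for exact solutions of the coupled constraint with all scalar and tensor modes present.

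We give such a proof. Two obstacles have no homogeneous counterpart. First, the field Hamiltonians at neighboring volumes have different form domains, so their difference cannot be treated as an ordinary perturbation. Second, each excited state of the fields has its own turning point, and these points extend to infinite volume. We overcome the first by diagonalizing only the high frequency modes, and the second by a Green's function estimate which is uniform in the state.

The general tools are classical: the stationary scattering and virial methods of Agmon and Kato [14], and the theory of quadratic Hamiltonians [15]. Related commutator arguments for Jacobi matrices with bounded blocks appear in [16].

Section 2 defines the model and states the results. Section 3 constructs the S-matrix, Section 4 excludes trapped solutions, and Section 5 discusses the scope of the analysis. We set $\hbar=c=1$, so that $\rho_{\rm Pl}=G^{-2}$. Inner products are antilinear in the first argument. The symbol $\lesssim$ means inequality up to a constant, and $\asymp$ means that this holds in both directions.

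## 2. Hybrid quantization of the perturbed flat spacetime

In this section we recall the constraint, define it without a cutoff, and state the results. The density bound is short and is proved at the end of the section.

### 2.1 Classical framework

Space is a 3-torus of unit fiducial volume, with physical volume $V=a^3$. The massless scalar field has conserved momentum $p$. When the action is truncated at second order, the gauge invariant perturbations are $N=3$ fields: the Mukhanov-Sasaki variable and two tensor polarizations [8]. We keep $N$ general.

We expand these fields in real Fourier modes with nonzero wave vectors in $2\pi\mathbb Z^3$. The letter $k$ denotes both a mode and its wave number, so $k\ge2\pi$. Sums over $k$ include all $N$ fields.

Let $\gamma$ be the Barbero-Immirzi parameter and $\lambda^2$ the area gap. Put $\ell=\gamma\lambda$ and $\rho_{\max}=3/(8\pi G\ell^2)$. With the usual holonomy substitution for the connection variable ${\rm b}$, the constraint is

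$$-\rho_{\max}V\sin^2\lambda{\rm b}+\frac{p^2}{2V}+\frac1a\sum_k\mathcal H_k=0,\tag{2.1}$$

where

$$\mathcal H_k=\tfrac12(\pi_k^2+\omega_k^2\chi_k^2),\qquad\omega_k^2=k^2+s,\qquad s=\frac{8\pi G}{3}a^2\frac{p^2}{2V^2}.\tag{2.2}$$

Here $s$ is the hybrid mass term $-\frac{4\pi G}3a^2(\rho-3P)$ of [17] for a massless field. At this order of truncation one may add multiples of the background constraint to $s$ (see [18]). We use the form (2.2) throughout.

### 2.2 Quantum framework

Let $\mathcal F$ be the Fock space for $s=0$. It has annihilation operators $\alpha_k$, number operators $\mathcal N_k$ and Hamiltonian $H_0=\sum k\mathcal N_k$. The occupation number states $|j\rangle$ have energies $E_j$, and $j=0$ is the vacuum. Only finitely many $E_j$ lie below any given value.

For a real sequence $g$ of finite support, define

$$\mathsf W[g]=\exp\tfrac12\sum_kg_k(\alpha_k^2-\alpha_k^{*2}),\qquad H_g=\sum_{k\in{\rm supp}\,g}k\mathcal N_k .$$

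These unitaries satisfy $\mathsf W[g]\mathsf W[g']=\mathsf W[g+g']$. We need the following version of a standard type of bound [15].

**Lemma 1.** For $\psi$ in the domain of $H_0$,

$$\|(\mathsf W[g]-1)\psi\|\le2\|g\|_2\|\psi\|+\|g/\sqrt k\|_2\|H_g^{1/2}\psi\|+2\|g/k\|_\infty\|H_g\psi\|.\tag{2.3}$$

*Proof.* Put $\mathsf a=\sum g_k\alpha_k^2$ and $x_{kl}^2=\langle\psi,\mathcal N_k(\mathcal N_l+1)\psi\rangle$. The Schwarz inequality gives $|\langle\alpha_k^2\psi,\alpha_l^2\psi\rangle|\le x_{kl}x_{lk}$. Summing over the support of $g$,

$$\|\mathsf a\psi\|^2\le\sum_{k,l}|g_kg_l|x_{kl}x_{lk}\le\sum_{k,l}\frac kl\,g_l^2x_{kl}^2\le\|g/\sqrt k\|_2^2\|H_g^{1/2}\psi\|^2+\|g/k\|_\infty^2\|H_g\psi\|^2.$$

Moreover $[\mathsf a,\mathsf a^*]=\sum g_k^2(4\mathcal N_k+2)$ is nonnegative and at most $4\|g\|_2^2+2\|g/k\|_\infty^2H_g^2$. The left side of (2.3) is at most $\frac12\|(\mathsf a-\mathsf a^*)\psi\|\le\|\mathsf a^*\psi\|$, and the claim follows. ∎

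By (2.3), $\mathsf W[g]$ extends by strong limits to all square summable $g$, with the same properties.

We will also use the ground state energy of one oscillator. For $\xi\ge|\eta|$,

$$\xi\mathcal N+\frac\eta2(\alpha^2+\alpha^{*2})\ \ge\ -\frac{\eta^2}{2\big(\xi+\sqrt{\xi^2-\eta^2}\big)}.\tag{2.4}$$

The squeezing parameter $r_k(s)=\frac14\ln(1+s/k^2)$ diagonalizes $\mathcal H_k$, and it is square summable in three dimensions. We can therefore define

$$H(s)=\mathsf W[r(s)]\Big(\sum_k\omega_k\mathcal N_k\Big)\mathsf W[r(s)]^*\ \ge0.\tag{2.5}$$

This is $\sum(\mathcal H_k-\omega_k/2)$, the Hamiltonian with its ground state energy subtracted. Replacing $r$ by $r1_{k\le\Lambda}$ gives the *cutoff theory*. On states with no quanta above $\Lambda$, it is the usual truncation to finitely many modes. Since $\sum kr_k^2$ diverges, the form domain of $H(s)$ depends on $s$.

For the geometry we use the lattice and the factor ordering of [1,3]. The volumes are $V_n=nV_1$, with $V_1=8\pi G\ell$ and $n\ge1$. For fixed $p\neq0$, a state is a sequence $\Psi_n\in\mathcal F$ with $\Psi_0=0$. The constraint becomes

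$$(n+\tfrac12)\Psi_{n+1}-2n\Psi_n+(n-\tfrac12)\Psi_{n-1}+4n\varrho_n\Psi_n=0,\tag{2.6}$$

$$\varrho_n=\frac{n_B^2}{n^2}+\frac{H(s_n)}{\rho_{\max}a_n^4},\qquad n_B=\frac{|p|}{\sqrt{48\pi G}}.$$

The operator $\varrho_n$ is the total density in units of $\rho_{\max}$. A solution must have $\Psi_n$ in its domain. If $H$ is dropped, (2.6) is exactly the eigenvalue equation of the solvable model, which bounces at $n=n_B$.

### 2.3 Results

An excited state is radiation dominated at late times, and classically reaches infinite volume at a finite value of the scalar field. We therefore describe the bounce by scattering, as in [4,5].

Put $\mu=2n_B$ and $h_j=E_j/(\rho_{\max}V_1^{4/3})$. The expanding Wheeler-DeWitt waves of unit flux are

$$f_0(n)=\mu^{-1/2}n^{i\mu},\qquad f_j(n)=(4h_j)^{-1/4}n^{-1/6}e^{6i\sqrt{h_j}\,n^{1/3}}\quad(j\ne0).\tag{2.7}$$

Their conjugates are the contracting waves. We call a solution *tempered* if

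$$\sum_nn^{-1/4}\big\langle\Psi_n,(\varrho_n+\varrho_n^{1/2})\Psi_n\big\rangle<\infty.\tag{2.8}$$

For the waves (2.7) the summand is of order $n^{-5/4}$, so this is a mild growth condition.

**Theorem 1.** Let $p\ne0$, and let $N$ and $\gamma$ be arbitrary.

(i) Every tempered solution has amplitudes $A^\pm_j$ such that, as $n\to\infty$,

$$\langle j|\Psi_n\rangle=A_j^+f_j(n)+A_j^-\bar f_j(n)+o(|f_j(n)|).$$

They satisfy $\sum_j|A_j^+|^2=\sum_j|A_j^-|^2$, where both sides may be infinite.

(ii) Every $A^-\in\mathcal F$ is the contracting amplitude of a tempered solution. The map $S:A^-\mapsto A^+$ is a well-defined unitary operator on $\mathcal F$.

(iii) The *trapped* solutions, meaning tempered solutions with $A^-=0$, form a finite dimensional space. They decay faster than any power of $n$.

(iv) If there is no nonzero trapped solution, the S-matrices of the cutoff theories converge to $S$ in operator norm.

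**Theorem 2.** Suppose $N\rho_{\max}\le\frac54\rho_{\rm Pl}$. There is a $p_0$ such that no nonzero trapped solution exists for $|p|\ge p_0$.

The hypothesis holds for $N=3$ and the standard value $\gamma=0.2375$, for which $N\rho_{\max}\approx1.23\rho_{\rm Pl}$. We take the physical states to be the tempered solutions of finite flux, with squared norm $\sum_j|A_j^-|^2$. For $|p|\ge p_0$ they are then in one-to-one correspondence with $\mathcal F$, and every one of them bounces.

**Proposition 3.** For every solution of (2.6) and every real window $w_n$ of finite support,

$$\sum nw_n^2\langle\Psi_n,\varrho_n\Psi_n\rangle\le\sum nw_n^2\|\Psi_n\|^2+\frac14\sum(n+\tfrac12)(w_{n+1}-w_n)^2\|\Psi_n\|\|\Psi_{n+1}\|.\tag{2.9}$$

Furthermore,

$$\|\Psi_n\|\le\frac{\|\Psi_{n+1}\|}{2n_B^2/n^2-1}\qquad(1\le n\le n_B).\tag{2.10}$$

Inequality (2.9) says that the total energy in a window is at most $\rho_{\max}$ times the volume, up to the cost of localization. Inequality (2.10) extends the exponential suppression of small volumes known in the solvable model [19].

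*Proof.* Pair (2.6) with $w_n^2\Psi_n$ and sum. Write $w_n^2+w_{n+1}^2=2w_nw_{n+1}+(w_{n+1}-w_n)^2$, and use

$$2|w_nw_{n+1}\langle\Psi_n,\Psi_{n+1}\rangle|\le w_n^2\|\Psi_n\|^2+w_{n+1}^2\|\Psi_{n+1}\|^2.$$

This gives (2.9).

For (2.10), put $y_n=\|\Psi_n\|$. Since $\varrho_n\ge n_B^2/n^2\ge1$, the constraint implies

$$(n+\tfrac12)(y_{n+1}-y_n)\ge(n-\tfrac12)(y_n-y_{n-1})+4n(n_B^2/n^2-1)y_n.$$

Induction from $y_0=0$ shows that $y_n$ is nondecreasing, and (2.10) follows. ∎

## 3. Scattering across the bounce

This section proves Theorem 1. Constants may depend on $p$, $N$, $G$ and $\gamma$, but not on $j$ or $n$.

### 3.1 The strategy

We first make the hopping uniform. Let

$$c(x)=\sqrt2\,\frac{\Gamma(x/2+3/4)}{\Gamma(x/2+1/4)},\qquad\sigma(x)=\frac{x}{c(x)^2}.$$

Then $c_nc_{n+1}=n+\frac12$. The inequality $\Gamma(y+1)/\Gamma(y+\frac12)>(y+\frac14)^{1/2}$ for $y>0$ [20] gives $0<\sigma<1$ for $x\ge1$. Stirling's series gives $\sigma=1-\frac1{8x^2}+O(x^{-4})$, which may be differentiated.

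For $\Phi_n=c_n\Psi_n$ the constraint reads

$$\Phi_{n+1}+\Phi_{n-1}=(2-4R_n)\Phi_n,\qquad R=\sigma\varrho+\tfrac12(1-\sigma).\tag{3.1}$$

We regard $R$ as a function of a real variable $x\ge1$. Its eigenvalues $R_j(x)$ are obtained by replacing $H$ with $\langle j|\sum\omega_k\mathcal N_k|j\rangle$. Since $s\propto x^{-4/3}$, each term in an eigenvalue of $\varrho$ has logarithmic derivative between $-2$ and $-4/3$. Hence, for some $x_0$ independent of $j$,

$$|R_j^{(i)}|\lesssim\frac{R_j}{x^i}\ \ (i=1,2),\qquad R_j\asymp h_jx^{-4/3}\ \ (j\ne0),\qquad R_j\le-xR_j'\le3R_j\ \ (x\ge x_0).\tag{3.2}$$

We will solve the scalar equation for each channel $j$, and then include the coupling between channels by a Fredholm argument.

### 3.2 A single channel

Fix $j$ and write $R=R_j$. Define

$$(J\varphi)_n=(2-4R_n)\varphi_n-\varphi_{n+1}-\varphi_{n-1},\qquad Y_n=n^{-5/4}(R_n+R_n^{1/2}).$$

**Lemma 2.** There is a solution of $Je=0$ with $e_0$ real and ${\rm Im}(\bar e_ne_{n+1})=1$, asymptotic to $c_nf_j(n)$ times a constant phase. Put $u={\rm Im}\,e$ and $\mathcal G(n,m)=u_{\min(n,m)}e_{\max(n,m)}$, so that $J\mathcal G=1$. Uniformly in $j$:

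(a) $\|Y^{1/2}u\|\lesssim1$ and $\|Y^{1/2}\mathcal GY^{1/2}\|\lesssim1$, with norms taken in $\ell^2$.

(b) If $Y^{-1/2}F\in\ell^2$ and $\sum u_mF_m=0$, then for large $M$ and some $c>0$,

$$\|1_{\ge M}Y^{1/2}\mathcal GF\|\lesssim\|1_{\ge M/4}Y^{-1/2}F\|+e^{-cM}\|Y^{-1/2}F\|.\tag{3.3}$$

*Proof.* Suppose first that $E_j$ is large, so that in particular $R\ge2$ on $[1,x_0]$. Let $t$ be the last site with $R\ge1$, and $t'$ the first with $R\le\frac12$. By (3.2), $t\asymp t'\asymp t'-t\asymp h_j^{3/4}$.

*The region $n\ge t'$.* Define $\beta$ by $\sin^2(\beta/2)=R$, and put $\tilde f=(\sin\beta)^{-1/2}\exp(i\int^x\beta)$. Since $|\beta^{(i)}|\lesssim\beta/x^i$,

$$\tilde f(n\pm1)/\tilde f(n)=e^{\pm i\beta}\big[1\mp\tfrac12\beta'\cot\beta+\tfrac i2\beta'+O(n^{-2})\big].$$

The first order terms cancel in the sum of these two expressions. Thus $J\tilde f=O(n^{-2})|\tilde f|$, and the flux of $\tilde f$ is $1+O(1/n)$.

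Expand two consecutive values of an exact solution in $\tilde f$ and its conjugate. In one step the coefficient vector changes by a relative amount $O(n^{-2}|\tilde f_n|^2)$, and

$$\sum_{n\ge t'}n^{-2}R_n^{-1/2}\lesssim1/t.$$

So there is an exact solution with $e/\tilde f\to1$ and $|e_n|^2\lesssim R_n^{-1/2}$. This gives $\sum_{n\ge t'}Y|e|^2\lesssim1$. The expansion $\beta=2\sqrt{h_j}\,x^{-2/3}+O(x^{-4/3})$ yields the stated asymptotics. A constant phase makes $e_0$ real.

*The region $t\le n\le t'$.* Put $P_n=e_{n+1}+e_n$, $D_n=e_{n+1}-e_n$ and $\tau_n=(1-R_n)/R_n$. The equation at site $n$ gives the Sonin-type identity

$$|P_n|^2+\tau_n|D_n|^2=|P_{n-1}|^2+\tau_n|D_{n-1}|^2.$$

Since $\tau_n$ increases, so does this quantity, and it is $O(1)$ at $t'$. Also $\tau_n\gtrsim(n-t-1)/t$ for $n>t$. Therefore $|P_n|\lesssim1$ throughout the region, and $|e_n|^2\lesssim t/(n-t-1)$ for $n>t+1$.

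Use the last bound at distance about $t^{1/3}$ from $t$, and step inward with $|e_n|\le|e_{n+1}|+|P_n|$. This gives $|e_n|\lesssim t^{1/3}$ throughout the region. Hence

$$\sum_{t\le n\le t'}Y|e|^2\lesssim t^{-5/4}\,t\ln t\lesssim1.$$

*The region $n\le t$.* Here $u$ alternates in sign, and $|u_{n+1}|\ge(4R_n-3)|u_n|$ by induction. By (3.2), $R_n-1\gtrsim(t-n)/t$. So $q_n=|u_n/u_t|$ is at most $e^{-c(t-n)^2/t}$, and $\sum_{n\le t}Yq^2\lesssim t^{-3/4}$.

Set $\hat e_n=q_n|e_t|$ for $n\le t$, and $\hat e_n=|e_n|$ for $n\ge t$. Since $|e_t|^2\lesssim t^{2/3}$, we obtain $\sum Y\hat e^2\lesssim1$. Also $|u|\le\hat e$.

If $\max(n,m)\ge t$, then $|\mathcal G(n,m)|\le\hat e_n\hat e_m$. Otherwise

$$\mathcal G(n,m)=u_nu_me_t/u_t+\mathcal G_D(n,m),$$

where $\mathcal G_D$ is the Dirichlet Green's function on $[1,t-1]$. The first term is again bounded by $\hat e_n\hat e_m$. On this interval $-J\ge4(R-1)\gtrsim R/n\gtrsim Y$, so $Y^{1/2}\mathcal G_DY^{1/2}$ is uniformly bounded. This proves (a).

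*The remaining channels.* Only finitely many are left. For $j\ne0$, the first step applies at large $n$. For $j=0$ we have $4R=(\mu^2+\frac14)x^{-2}+O(x^{-4})$, and the same argument applies to $\tilde f=\mu^{-1/2}x^{1/2+i\mu}$. In each case $\sum Y|e|^2<\infty$, which gives (a). We set $t=1$ for these channels.

*Part (b).* By (a), it suffices to treat the contribution of $F_m$ with $m<M/4$. If $M\ge t$, this contribution at $n\ge M$ is

$$e_n\sum_{m<M/4}u_mF_m=-e_n\sum_{m\ge M/4}u_mF_m,$$

which is controlled by the first term of (3.3).

If $M<t$, let $M'=\lfloor M/2\rfloor$ and write $\mathcal G(n,m)=(u_m/u_{M'})\mathcal G(n,M')$. Since $R\ge2$ below $M'$, we have $|u_m/u_{M'}|\le R_m^{-1}5^{m+1-M'}$. By (a), $\|Y^{1/2}\mathcal G(\cdot,M')\|\lesssim Y_{M'}^{-1/2}\lesssim M$. Together these give the second term of (3.3). ∎

### 3.3 Coupling between channels

Fix a large $n_*$. Set $\kappa_n=0$ for $n\le n_*$ and $\kappa_n=n^{20}$ for $n>n_*$. We diagonalize the modes above $\kappa_n$ by putting

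$$W_n=\mathsf W[r(s_n)1_{k>\kappa_n}],\qquad\tilde\Phi_n=W_n^*\Phi_n,\qquad U_n=W_n^*W_{n+1}.$$

From now on $J$, $Y$ and $\mathcal G$ act diagonally in $j$, and $R^0$ is the diagonal operator with entries $R_j$. Then $W_n^*R_nW_n=R_n^0+Q_n$, where

$$Q_n=\frac{\sigma_n}{\rho_{\max}a_n^4}\sum_{k\le\kappa_n}\Big[\Big(k+\frac s{2k}-\omega_k\Big)\Big(\mathcal N_k+\frac12\Big)+\frac s{4k}(\alpha_k^2+\alpha_k^{*2})\Big].$$

The constraint becomes $J\tilde\Phi=\mathcal Q\tilde\Phi$, with

$$(\mathcal Q\tilde\Phi)_n=4Q_n\tilde\Phi_n+(U_n-1)\tilde\Phi_{n+1}+(U_{n-1}^*-1)\tilde\Phi_{n-1}.$$

We now estimate $\mathcal Q$ for $n>n_*$, with constants independent of $n_*$.

For the on-site term, note that $0\le k+s/2k-\omega_k\le s^2/8k^3$. Apply (2.4) with $\eta=\pm s/2k$ and $\xi=sk/8\pi^2$, and use $\sum_{k\le\kappa}k^{-3}\lesssim\ln\kappa$. This yields

$$\pm Q_n\lesssim n^{-8/3}\ln n\,(H_0+1)\lesssim n^{-1/12}\ln n\;Y_n.\tag{3.4}$$

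The last step uses $n^{-4/3}H_0\lesssim R_n^0$ and $1/n\lesssim(R^0_n)^{1/2}$.

The same two inequalities show that $R^0_n+Q_n\asymp R_n^0$ when $n_*$ is large. The square root is operator monotone, so (2.8) is equivalent to $X:=Y^{1/2}\tilde\Phi\in\ell^2(\mathbb N;\mathcal F)$.

For the hopping terms, $U_n=\mathsf W[g]$ with $|g_k|\lesssim k^{-2}1_{k>\kappa_n}$. Lemma 1 gives $|U_n-1|^2\lesssim\kappa_n^{-1}(H_0+1)^2$. Taking the square root and using $|U_n-1|\le2$, we get $|U_n-1|^2\lesssim\kappa_n^{-1/2}(H_0+1)$. Since $H_0+1\lesssim n^3Y_n$,

$$\|Y_n^{-1/2}(U_n-1)Y_{n+1}^{-1/2}\|\lesssim n^3\kappa_n^{-1/4}=n^{-2}.\tag{3.5}$$

For $n\le n_*$ we have $Q_n=0$. The operator in (3.5) is then compact, because $Y_n^{-1/2}$ is compact.

It follows that $B=Y^{-1/2}\mathcal QY^{-1/2}$ is bounded, self-adjoint and tridiagonal in $n$. It is the sum of a compact operator and one of norm $O(n_*^{-1/13})$, and

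$$\|1_{\ge M}B\|\lesssim M^{-1/13}\quad\text{for large }M.\tag{3.6}$$

By Lemma 2, $K=Y^{1/2}\mathcal GY^{1/2}$ is bounded, and it does not depend on $n_*$. We can thus fix $n_*$ so that $1-KB$ is an invertible operator plus a compact one.

### 3.4 The S-matrix

Define a bounded map $Z:\mathcal F\to\ell^2(\mathbb N;\mathcal F)$ by $(Zz)_j=z_jY_j^{1/2}u_j$. Since ${\rm Im}\,\mathcal G(n,m)=u_nu_m$,

$$K-K^*=2iZZ^*.\tag{3.7}$$

Let $\tilde\Phi$ be tempered. In each channel, $\tilde\Phi-\mathcal G\mathcal Q\tilde\Phi$ solves the homogeneous equation and vanishes at $n=0$. It therefore equals $z_ju_j$ for some number $z_j$. So, channel by channel,

$$X=KBX+Zz.\tag{3.8}$$

Conversely, any $X\in\ell^2$ satisfying (3.8) gives a tempered solution. It initially solves the constraint in the sense of forms. The equation then places each $\Phi_n$ in the domain of $R_n$.

*Amplitudes.* Put $d=Z^*BX\in\mathcal F$. As $n\to\infty$, the $j$-th component of $\mathcal G\mathcal Q\tilde\Phi$ is $(d_j+o(1))e_j(n)$. The change of frame does not affect these asymptotics, because $\|(W_n^*-1)|j\rangle\|=O(n^{-10})$ while $\|\Phi_n\|=O(n^{3/2})$. Up to the constant phases of Lemma 2, the amplitudes are therefore

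$$A^-=-\frac z{2i},\qquad A^+=\frac z{2i}+d.$$

One is square summable if and only if the other is. In that case (3.7) and (3.8) give

$$0={\rm Im}\langle BX,X\rangle=\|d\|^2+{\rm Im}\langle d,z\rangle=\|A^+\|^2-\|A^-\|^2.$$

This proves (i).

*Existence and unitarity.* By the Fredholm alternative, (3.8) is solvable if $Zz$ is orthogonal to every $y$ with $y=BK^*y$. For such $y$, the number $\langle y,K^*y\rangle=\langle BK^*y,K^*y\rangle$ is real. Then (3.7) forces $Z^*y=0$.

Hence (3.8) is solvable for every $z\in\mathcal F$, and by (i) the map $S$ is a well-defined isometry. The constraint is real in the basis $|j\rangle$, and complex conjugation of a solution sends $A^\pm$ to $\overline{A^\mp}$. So $S$ is onto, which proves (ii).

*Trapped solutions.* These correspond to the kernel of $1-KB$, which is finite dimensional. They have $d=0$, so Lemma 2(b) applies in every channel. Summing over channels and using (3.6),

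$$\|1_{\ge M}X\|\lesssim M^{-1/13}\|1_{\ge M/4-1}X\|+e^{-cM}\|X\|.$$

Iteration gives decay faster than any power, which proves (iii).

*Removal of the cutoff.* If the kernel is trivial, then up to the same phases

$$S=-1-2iZ^*B(1-KB)^{-1}Z.$$

The cutoff theory has the same $K$ and $Z$. Its operator $B^\Lambda$ is obtained by restricting the modes in $Q_n$ and $W_n$ to $k\le\Lambda$, and it obeys (3.6) uniformly in $\Lambda$.

For fixed $n$, $Q_n^\Lambda$ eventually equals $Q_n$. Also $U_n^\Lambda\to U_n$ strongly, and hence in norm after multiplication by the compact factors $Y^{-1/2}$. Thus $B^\Lambda\to B$ in norm, which proves (iv). ∎

## 4. Absence of trapped solutions

We now prove Theorem 2. In the effective theory, the null energy condition prevents a universe from staying at small volume. Renormalized quantum fields violate this condition, so it has to be replaced. We show that low frequency modes violate it by a controlled amount, and that high frequency modes can be diagonalized at a small cost. A virial identity then completes the argument.

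Put $\zeta=N\rho_{\max}/\rho_{\rm Pl}\le5/4$ and $n_0=\lfloor n_B-n_B^{3/4}\rfloor$. In this section $o(1)$ refers to $n_B\to\infty$, uniformly in $x\ge n_0-3$ and in the solution.

### 4.1 An operator energy condition

Let $\varrho_\phi=n_B^2/x^2$, which is at most $1+o(1)$ in this range. Let $k_B=(n_BV_1)^{1/3}/\ell$. The definitions give

$$s=k_B^2\varrho_\phi^{2/3},\qquad\rho_{\max}a^4=3xk_B\varrho_\phi^{-1/6},\qquad k_B^3=\frac{64\pi^2\zeta}{3N}\,n_B.\tag{4.1}$$

We now use the fixed threshold $\kappa=32k_B$ and the frame $W_n=\mathsf W[r(s_n)1_{k>\kappa}]$. We keep the names $\Phi$, $\varrho$, $R$ and $U_n$ for the corresponding objects in this frame. The field Hamiltonian becomes

$$\tilde H=\sum_{k\le\kappa}(\mathcal H_k-\omega_k/2)+\sum_{k>\kappa}\omega_k\mathcal N_k,$$

whose domain is that of $H_0$ for every $x$. We have

$$-x\varrho'=2\varrho_\phi+\frac43\,\frac{\tilde H+s\partial_s\tilde H}{\rho_{\max}a^4}.\tag{4.2}$$

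A high mode contributes to $s\partial_s\tilde H$ an amount between $0$ and $\omega_k\mathcal N_k/2$. For a low mode, use the ladder operators of frequency $\omega_k$. Its contribution is then $\eta\mathcal N+\frac\eta2(\alpha^2+\alpha^{*2})$, with $\eta=s/2\omega_k\le\omega_k/2$.

Apply (2.4) with $\xi=\frac34\omega_k+\eta$ for a lower bound, and with $\xi=2\omega_k-\eta$ for an upper bound. In both cases the error is at most $s^2/12\omega_k^3$. Hence

$$\tfrac14\tilde H-\epsilon_{\rm vac}\le\tilde H+s\partial_s\tilde H\le3\tilde H+\epsilon_{\rm vac},\qquad\epsilon_{\rm vac}=\frac{s^2}{12}\sum_{k\le\kappa}\omega_k^{-3}.$$

The quantity $\varrho_\phi\sum_{k\le\kappa}\omega_k^{-3}=k_B^{-3}\sum_{k\le\kappa}(s/\omega_k^2)^{3/2}$ increases with $s$. At the largest value of $s$ it is a Riemann sum, with limit

$$\frac N{2\pi^2}\int_0^{32}\frac{y^2\,dy}{(1+y^2)^{3/2}}=\frac N{2\pi^2}\Big({\rm arcsinh}\,32-\frac{32}{\sqrt{1025}}\Big)<3.16\,\frac N{2\pi^2}.$$

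By (4.1), for large $n_B$,

$$\frac43\,\frac{\epsilon_{\rm vac}}{\rho_{\max}a^4}=\frac{64\pi^2\zeta}{81N}\,\varrho_\phi^2\sum_{k\le\kappa}\omega_k^{-3}\le\frac{32}{81}\,(3.16)\,\zeta\,\varrho_\phi<\frac53\varrho_\phi.$$

Inserting this in (4.2) gives $\varrho/3\le-x\varrho'\le4\varrho$. Both $1-\sigma$ and $x\sigma'$ are $O(x^{-2})$, and $x^{-2}\le\varrho/n_B^2$. Therefore

$$\big(\tfrac13-o(1)\big)R\le-xR'\le\big(4+o(1)\big)R.\tag{4.3}$$

In particular, the forms $R$ at nearby sites agree up to a factor $1+o(1)$.

### 4.2 The cost of diagonalization

Let $\Phi$ be trapped. By Theorem 1(iii) and (3.1), both $\|\Phi_n\|$ and $\|R_n\Phi_n\|$ decay faster than any power. With $D_n=\Phi_{n+1}-\Phi_n$, the constraint reads

$$D_n-D_{n-1}+4R_n\Phi_n=-F_n,\qquad F_n=(U_n-1)\Phi_{n+1}+(U_{n-1}^*-1)\Phi_{n-1}.\tag{4.4}$$

All sums below run over $n\ge n_0$. Define

$$\|\psi\|_*^2=\sum n^3\|\psi_n\|^2,\qquad\mathcal E=\|R^{1/2}\Phi\|_*^2,\qquad\mathcal D=\|D\|_*^2.$$

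By (2.10), $\|\Phi_m\|\lesssim e^{-c\sqrt{n_B}}\,\mathcal E^{1/2}$ for $m\le n_0+4$. By (3.1), the same holds for $\|R_m\Phi_m\|$ with $m\le n_0+3$. So boundary terms at $n_0$ are $o(\mathcal E)$, and indices may be shifted by a few sites at the cost of relative errors $o(1)$.

Pair (4.4) with $n^3\Phi_n$ and sum by parts. The second difference of the weight contributes $3\sum n\|\Phi_n\|^2=O(\mathcal E/n_B^2)$. Thus

$$(1+o(1))\,\mathcal D=4\mathcal E+\sum n^3\,{\rm Re}\langle\Phi_n,F_n\rangle+o(\mathcal E).\tag{4.5}$$

The same computation applies in the original frame, where $F=0$. There (4.4) and (4.5) give the frame independent bound

$$\|R\Phi\|_*\le(1+o(1))\,\mathcal E^{1/2}.\tag{4.6}$$

Next we estimate $U_n$. Differentiating $r_k$ gives

$$|\partial_xr_k|\le\frac s{3xk^2},\qquad|\partial_x^2r_k|\le\frac7{3x}\cdot\frac s{3xk^2}.\tag{4.7}$$

Suppose $|g_k|\le(s/3xk^2)1_{k>\kappa}$. In Lemma 1, $H_g$ is bounded by $\rho_{\max}a^4\varrho$, and both commute with each other or are bounded through the commuting operator $\sum_{k>\kappa}k\mathcal N_k$. Using (4.1) and $\sum_{k>\kappa}k^{-5}=(1+o(1))N/4\pi^2\kappa^2$, the three coefficients in (2.3) satisfy

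$$2\|g\|_2=o(1)\varrho_\phi,$$

$$\|g/\sqrt k\|_2(\rho_{\max}a^4)^{1/2}\le\Big(\frac{\sqrt\zeta}{24}+o(1)\Big)\varrho_\phi^{5/6},$$

$$2\|g/k\|_\infty\,\rho_{\max}a^4\le\frac{2}{32^3}\,\varrho_\phi^{1/2}.$$

Now $\sqrt\zeta/24+2/32^3<0.047$. Put $\varepsilon=0.05$, and let $m=n+{\rm const}$ with $|m-n|\le1$. Lemma 1, together with (4.6), (4.7) and the group law for $\mathsf W$, gives for large $n_B$

$$\|\varrho_\phi^{-1/2}(U_n-1)\Phi_m\|_*\le\varepsilon\,\mathcal E^{1/2},\qquad\|\varrho_\phi^{-1/2}\,n\,(U_n-U_{n-1})\Phi_m\|_*\le\tfrac73\varepsilon\,\mathcal E^{1/2}.\tag{4.8}$$

The first bound also holds for $U_n^*$.

Since $\|\varrho_\phi^{1/2}\Phi\|_*\le(1+o(1))\mathcal E^{1/2}$, the sum in (4.5) is at most $(2\varepsilon+o(1))\mathcal E$ in absolute value. Therefore

$$\mathcal D/\mathcal E\in[\,3.9-o(1),\ 4.1+o(1)\,]\quad\text{if }\mathcal E\neq0.\tag{4.9}$$

### 4.3 The virial identity

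We first need a density bound for the differences $D_n$. Subtracting (4.4) at consecutive sites gives

$$R_nD_n=-\tfrac14(D_{n+1}-2D_n+D_{n-1})-\tfrac14(F_{n+1}-F_n)-(R_{n+1}-R_n)\Phi_{n+1}.$$

Pair this with $n^3D_n$ and sum. The last term contributes $o(\mathcal E)$ by (4.3). Using (4.8) and (4.9),

$$\sum n^3\langle D_n,R_nD_n\rangle\le\mathcal D+\varepsilon\sqrt{\mathcal D\mathcal E}+o(\mathcal E)\le\mathcal D+0.11\,\mathcal E.\tag{4.10}$$

Now pair (4.4) with $n^4(\Phi_{n+1}-\Phi_{n-1})$. Put $P_n=\Phi_{n+1}+\Phi_n$ and

$$M_n=(n+1)^4R_{n+1}-n^4R_n=\int_n^{n+1}x^3(4R+xR')\,dx.$$

Summation by parts gives

$$\begin{aligned}\mathcal V&:=\sum n^4\,{\rm Re}\langle F_n,\Phi_{n+1}-\Phi_{n-1}\rangle\\&=\sum\Big[\big((n+1)^4-n^4\big)\|D_n\|^2+\langle P_n,M_nP_n\rangle-\langle D_n,M_nD_n\rangle\Big]+o(\mathcal E).\end{aligned}$$

By (4.3),

$$-o(1)\,n^3R_n\le M_n\le\big(\tfrac{11}3+o(1)\big)n^3R_n.$$

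Combining this with (4.9) and (4.10),

$$\mathcal V\ge4\mathcal D-\tfrac{11}3(\mathcal D+0.11\,\mathcal E)-o(\mathcal E)\ge(0.89-o(1))\,\mathcal E.\tag{4.11}$$

On the other hand, we can insert the definition of $F_n$ in $\mathcal V$ and shift indices. Up to $o(\mathcal E)$, this gives

$$\begin{aligned}-\mathcal V={\rm Re}\sum\Big[&\big((n+1)^4-(n-1)^4\big)\langle\Phi_n,(U_n-1)\Phi_n\rangle\\&+(n-1)^4\langle\Phi_n,(U_n-U_{n-1})\Phi_n\rangle\\&+n^4\langle\Phi_{n-1},(U_n-U_{n-1})\Phi_{n+1}\rangle\Big].\end{aligned}$$

By (4.8),

$$|\mathcal V|\le\big(8+\tfrac73+\tfrac73+o(1)\big)\varepsilon\,\mathcal E\le(0.64+o(1))\,\mathcal E.\tag{4.12}$$

For large $n_B$, (4.11) and (4.12) are compatible only if $\mathcal E=0$. Then $\Phi_n=0$ for all $n\ge n_0$, and the recurrence gives $\Phi=0$. This proves Theorem 2. ∎

## 5. Discussion

We have shown that the bounce of the flat model persists when all scalar and tensor modes act back on the quantum geometry. The solutions are exact, with no assumption that they factorize or are sharply peaked. Theorem 1 shows in particular that no norm is lost, either at zero volume or to arbitrarily high frequencies. Theorem 2 shows that, at large scalar field momentum, no solution remains behind at small volume.

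On a torus one also imposes that the total momentum of the perturbations vanishes. Translations commute with every $\varrho_n$, and $f_j$ depends only on $E_j$. Hence $S$ commutes with translations, and the results restrict to that sector.

The scope of the analysis is limited in four ways.

(i) The constraint is truncated at second order in perturbations. The theorems cover all states of this model, but the model approximates gravity only while the perturbations are small.

(ii) We have fixed the mass term (2.2), the factor ordering and the subtraction (2.5). Other choices, such as retaining a Casimir energy or expressing the mass through holonomies, define different quantum theories. An inflaton potential is not included.

(iii) The threshold $p_0$ is not computed. Below it, or when $N\rho_{\max}>\frac54\rho_{\rm Pl}$, Theorem 1 still holds, but a finite dimensional space of trapped solutions has not been excluded.

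(iv) The physical norm is the flux norm, and we have not identified it with the group averaging product. The density bound (2.9) refers to windows in volume, whereas that of [3] refers to a fixed value of the scalar field.

Finally, $S$ provides an exact object against which the dressed metric and Born-Oppenheimer approximations can be tested. Such a comparison would quantify the effect of backreaction on the primordial spectra, and it remains open.
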